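\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\w}{\mathfrak w_+}

\title{$W_{1+\infty}$ flows and abelian hierarchies.\\ Jack case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine which graded abelian hierarchies of $W_{1+\infty}$ admit a $\beta$-deformation in the positive half of the affine Yangian of $\mathfrak{gl}_1$. Besides the known hierarchies there is one exceptional series, which we construct. All others, including the rational rays, are obstructed at first order in $\beta-1$. For every deformable hierarchy the matrix elements of the flows are expressed through content products and skew Jack functions.
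\end{abstract}

\section{Introduction}

The problem considered here is to include a given graded element of $W_{1+\infty}$ in a family of commuting operators and to compute the flows of this family. For free fermions it was solved by Orlov \cite{O}, who extended \cite{OS}. An element
\begin{equation}\label{A}
A=T^pF(u),\qquad T=z,\quad u=z\frac{d}{dz},\quad p\ge1,
\end{equation}
generates the abelian hierarchy $A,A^2,\dots$. Its flows are $p$-component KP flows, and their matrix elements are content products times skew Schur functions. We solve the same problem for the $\beta$-deformed algebra, the affine Yangian, where Jack functions replace Schur functions.

An example shows what can happen. With $\xi=1/z$ we have
\begin{equation}\label{bessel}
T^2(u-l)(u+l+1)=\partial_\xi^2-\frac{l(l+1)}{\xi^2}.
\end{equation}
For $l(l+1)=0$ the deformed hierarchy is the Calogero one. For $l(l+1)=2$ there is a deformed hierarchy of a different kind. For all other $l$ there is none.

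The following was known. If $p=1$, the hierarchy deforms for every polynomial $F$ \cite{CD,MMMPZ,MMMP1,MMMP2}. These hierarchies are called integer rays and cones. For $p>1$, Mironov, Mishnyakov, Morozov and Popolitov found that the natural candidates for the rational rays $F=(u+N)^k$ cease to commute \cite{MMMP1,MMMP2}. This does not exclude corrected operators, and whether non-integer rays and cones survive the deformation is stated as an open question in \cite[Introduction]{MMP}.

Theorem \ref{main} answers this question for all $p$ and all polynomials $F$. The answer is given in terms of the quantum root of $F$ introduced in \cite{O}: the root must be rational, with at most one pole, in a special position. No rational ray deforms, but an infinite series of non-integer cones does. Theorem \ref{exc} gives their generators in closed form, and Theorem \ref{me} gives the matrix elements of the flows. Throughout, deformations are sought in the positive half of the Yangian, which is where the rays and cones of \cite{MMMP1,MMMP2} lie.

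\section{$W_{1+\infty}$ algebra, affine Yangian and Jack functions}

This section fixes the notation. The four lemmas are proved in the Appendix; the first three are essentially known.

\paragraph{Free fermions.}
Let $\w$ be the span of the operators (\ref{A}) with $p\ge1$ and polynomial $F$. We have $g(u)T=Tg(u+1)$. The operator (\ref{A}) acts in the fermionic Fock space as $\hat A=\sum_iF(i+1)\psi_{i+p}\psi^\dagger_i$. The sector of charge zero is identified with the ring $\Lambda$ of symmetric functions, with the Schur basis $s_\lambda$ and the power sums $p_n$.

\paragraph{The deformed algebra.}
Let $R$ be $\C[\beta]$ or $\C[[\beta-1]]$, and let $K$ be its field of fractions. Put
\[
h_1=1,\quad h_2=-\beta,\quad h_3=\beta-1,\quad \theta=1-\beta,\qquad
\zeta(w)=\frac{(w+h_1)(w+h_2)(w+h_3)}{w^3}.
\]
Symmetric rational functions of $x_1,\dots,x_n$ are called elements of degree $n$. They are multiplied by the shuffle rule
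\[
(XX')(x)=\sum_{I\sqcup J}X(x_I)X'(x_J)\prod_{i\in I,\,j\in J}\zeta(x_i-x_j).
\]
Let $E(f)$ be the element $f(x_1)$ of degree one. Products of such elements are called words. We denote by $Y$ the $R$-span of the words with $f\in R[u]$, and by $Y^{\rm rat}$ the $K$-span of the words with $f\in K(u)$. The algebra $Y$ is the shuffle form of the positive half of the affine Yangian \cite{SV,Ts}, and the $E(u^k)$ are its usual generators.

The \emph{twist} $X^f=X\prod_if(x_i)$ is an algebra homomorphism which sends $E(g)$ to $E(fg)$. We shall use the functions $\eta_s(w)=1-h_s^2/w^2$ and $\varphi_s=\zeta/\eta_s$:
\[
\varphi_1(w)=1-\frac{\beta(\beta-1)}{w(w-1)},\qquad
\varphi_3(w)=\frac{(w+h_1)(w+h_2)}{w(w-h_3)}.
\]
They satisfy $\varphi_s(w+h_s)=\varphi_s(-w)$.

\paragraph{Many-body representations.}
For $s=1,3$ let $\D^s_N$ be the algebra of difference operators $\sum T^\alpha g_\alpha(u_1,\dots,u_N)$ with rational coefficients over $K$, where $g(u)T_i=T_ig(u+h_se_i)$. We write $T_I=\prod_{i\in I}T_i$.

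\begin{lemma}\label{body}
The formula
\begin{equation}\label{rep}
E(f)\mapsto\sum_{i=1}^NT_if(u_i)\prod_{j<i}\varphi_s(u_j-u_i)
\end{equation}
defines a homomorphism $Y^{\rm rat}\to\D^s_N$. For $X$ of degree $n=|\alpha|$, the coefficient of $T^\alpha$ is the value of $X$ at the $n$ points $u_i+kh_s$, $0\le k<\alpha_i$, times a non-zero factor independent of $X$. The coefficient of $T_I$ is
\begin{equation}\label{TI}
X(u_I)\prod_{j<i,\ i\in I,\ j\notin I}\varphi_s(u_j-u_i)\Big/\prod_{j<i,\ i,j\in I}\eta_s(u_j-u_i).
\end{equation}
In particular, the homomorphism is injective in degrees $n\le N$.
\end{lemma}

\paragraph{Fock representation.}
Let $P_\lambda$ and $Q_{\lambda/\mu}$ be the Jack and skew Jack functions of \cite[VI.10]{Mac} with parameter $1/\beta$. We write $\langle\lambda|X|\mu\rangle$ for the coefficient of $P_\lambda$ in $XP_\mu$. The content product is
\[
f_{\lambda/\mu}=\prod_{(i,j)\in\lambda/\mu}f\big(j-1-\beta(i-1)\big).
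\]
Define the currents by $J_1=E(1)$ and $J_{n+1}=\frac1n[E(u),J_n]$.

\begin{definition}
An element $X\in Y$ \emph{deforms} $A\in\w$ if at $\beta=1$ it acts on $\Lambda$ as $\hat A$.
\end{definition}

\begin{lemma}\label{fock}
(i) The algebra $Y$ acts faithfully on $\Lambda$ by
\begin{equation}\label{pieri}
E(f)P_\mu=\sum_if(u_i)\prod_{j<i}\varphi_1(u_j-u_i)\,P_{\mu+e_i},\qquad u_i=\mu_i-\beta(i-1).
\end{equation}
The action extends to words in rational functions $f$ with no poles at the contents, and $\langle\lambda|X^f|\mu\rangle=f_{\lambda/\mu}\langle\lambda|X|\mu\rangle$. The element $J_n$ acts as multiplication by $p_n$, so the $J_n$ commute.

(ii) Let $A_i$ be $A$ written in $T_i,u_i$. If the image of $X\in Y$ in $\D^1_N$ at $\beta=1$ is $A_1+\dots+A_N$ for all $N$, then $X$ deforms $A$. Conversely, if $X$ deforms $A$, this equality holds for $N=2$.
\end{lemma}

Define commuting elements $G_n\in Y$ by
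\begin{equation}\label{G}
\sum_{n\ge0}G_ny^n=\exp\Big(\theta\sum_{n>0}\frac{J_n}{n}y^n\Big).
\end{equation}
The next lemma is the additive form of a formula of \cite{FHHSY}.

\begin{lemma}\label{prod}
$G_n=\theta^n\prod_{i<j}\eta_3(x_i-x_j)$.
\end{lemma}

\begin{lemma}\label{poles}
Let $q\in R[u]$ be monic. If $X\in Y^{\rm rat}$ is homogeneous, has poles only on the diagonals $x_i=x_j$, and $X^q\in Y$, then $X\in Y$.
\end{lemma}

\section{Deformable hierarchies of commuting operators}

\subsection{Quantum roots}

Put $\rho^{[n]}(u)=\rho(u)\rho(u+1)\cdots\rho(u+n-1)$, so that $(T\rho(u))^n=T^n\rho^{[n]}(u)$. As in \cite{O}, $\rho$ is a quantum root of $F$ of order $p$ if $F=\rho^{[p]}$.

\begin{theorem}\label{main}
Let $A=T^pF(u)$, where $p\ge1$ and $F$ is a non-zero polynomial. The following are equivalent.
\begin{itemize}
\item[(a)] There are commuting elements of $Y$ which deform $A$ and $A^2$.
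\item[(b)] The centralizer of $A$ in $\w$ has a homogeneous basis which is deformed by pairwise commuting homogeneous elements of $Y$.
\item[(c)] $F=\rho^{[p]}$, where either $\rho$ is a polynomial or
\begin{equation}\label{root}
\rho(u)=\sigma(u)\frac{(u-c-\epsilon)(u-c+m\epsilon)}{u-c}
\end{equation}
with a polynomial $\sigma$, $c\in\C$, $\epsilon=\pm1$ and an integer $1\le m<p$.
\end{itemize}
If (c) fails, (a) fails already modulo $(\beta-1)^2$.
\end{theorem}

{\bf Example 1.} If $F$ has a rational quantum root, then its zeros in each class modulo $\Z$ are equally distributed among the $p$ classes modulo $p\Z$. This is false for $F=(u+N)^k$ with $k\ge1$, $p\ge2$. Hence no rational ray deforms. In particular, the hierarchy of the Virasoro element $L_{-p}+NJ_{-p}$ from \cite[Example 3]{O} does not deform for $p\ge2$.

{\bf Example 2.} The operator (\ref{bessel}) has a rational root only for integer $l$, which we may take non-negative. The root has zeros at $l,l-2,\dots,-l$ and poles at $l-1,l-3,\dots,1-l$. So the hierarchy deforms exactly for $l=0$ and $l=1$.

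\medskip
The implication (b)$\Rightarrow$(a) is clear. We prove (a)$\Rightarrow$(c) now, and (c)$\Rightarrow$(b) in Section \ref{secexc}.

\subsection{The two-body obstruction}

We may assume $p\ge2$. We work in $\D^1_2$, put $w=u_1-u_2$, and expand $X=X^{(0)}+(\beta-1)X^{(1)}+\cdots$. For $f\in\C[u]$, (\ref{rep}) gives
\[
E(f)^{(0)}=T_1f(u_1)+T_2f(u_2),\qquad E(f)^{(1)}=-T_2\frac{f(u_2)}{w(w-1)}.
\]

\paragraph{Forced poles.}
Consider the ring of formal sums $\sum T_1^aT_2^bg_{ab}(u_1,u_2)$ in which $b$ is bounded below and $a+b$ takes finitely many values. It contains
\[
r=\sum_{k\ge1}T_1^{-k}T_2^k\frac1{w-k}.
\]

\begin{lemma}\label{forced}
For every $X\in Y$, all coefficients of $X^{(1)}-[r,X^{(0)}]$ are polynomials in $u_1,u_2$.
\end{lemma}

\begin{proof}
The sums with polynomial coefficients form a subring, and it contains every $X^{(0)}$. By the Leibniz rule it suffices to take $X=E(f)$. The coefficient of $T_1^{1-k}T_2^k$ in $[r,E(f)^{(0)}]$ is
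\[
\frac{f(u_1)}{w+1-k}-\frac{f(u_1-k)}{w-k}+\Big[\frac{f(u_2)}{w-k}-\frac{f(u_2+k-1)}{w+1-k}\Big],
\]
where the bracket is absent for $k=1$. For $k\ge2$ both residues cancel. For $k=1$ the polar part is that of $-f(u_2)/(w(w-1))$.
\end{proof}

Let $H,H'\in Y$ deform $A,A^2$ and commute modulo $(\beta-1)^2$. Fix $a,b\ge1$ with $a+b=p$, and let $X=T_1^aT_2^bf$ be the corresponding term of $H^{(1)}$. We have $H^{(0)}=A_1+A_2$, and the coefficient of $T_1^aT_2^b$ in $[r,H^{(0)}]$ is $F(u_1)/(w+a)-F(u_1-b)/(w-b)$. By Lemma \ref{forced},
\begin{equation}\label{f}
f=\frac{F(u_1)}{w+a}-\frac{F(u_2)}{w-b}+\text{polynomial}.
\end{equation}
In particular $f\ne0$.

\paragraph{The commutation relation.}
At first order,
\begin{equation}\label{first}
[H'^{(1)},A_1+A_2]=[H^{(1)},A_1^2+A_2^2].
\end{equation}
Only non-negative powers of $T_1,T_2$ occur here. Thus $H'^{(1)}$ has two terms of degree $2p$ in which the exponent of $T_1$ is $a$ modulo $p$. Write them as $A_2X'$ and $A_1X''$, with $X',X''\in T_1^aT_2^b\,\C(u_1,u_2)$.

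Let $S_i(Z)=A_i^{-1}ZA_i$. These two automorphisms commute. The terms of (\ref{first}) of degree $3p$ in which the exponent of $T_1$ is $a$, $a+p$ or $a+2p$ give, respectively,
\begin{gather*}
(S_2-1)X'=(S_2^2-1)X,\qquad (S_1-1)X'+(S_2-1)X''=0,\\
(S_1-1)X''=(S_1^2-1)X.
\end{gather*}
Apply $(S_1-1)(S_2-1)$ to the second equation and substitute the other two. We obtain
\begin{equation}\label{key}
(S_1-1)(S_2-1)(S_1S_2-1)X=0.
\end{equation}

\paragraph{The root is rational.}
Take $a=1$. The operator $T\rho(u)$ commutes with $A$ if and only if
\begin{equation}\label{rho}
\frac{\rho(u+p)}{\rho(u)}=\frac{F(u+1)}{F(u)}.
\end{equation}
Suppose that (\ref{rho}) has no non-zero rational solution. Then $S_1-1$ is injective on $T_1T_2^{p-1}\C(u_1,u_2)$, because an element of its kernel gives a solution when $u_2$ is fixed generically. The map $S_2-1$ is also injective: an element of its kernel gives an operator $T^{p-1}g(u)$ commuting with $A$, and $A(T^{p-1}g)^{-1}$ has the form $T\rho$. So (\ref{key}) implies $S_1S_2X=X$, that is,
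\[
\frac{f(u_1+p,u_2+p)}{f(u_1,u_2)}=\frac{F(u_1+1)}{F(u_1)}\cdot\frac{F(u_2+p-1)}{F(u_2)}.
\]
Put $u_1=u$, $u_2=u-w$ with generic $w$. The left side has as many zeros as poles in each class modulo $p\Z$. The zeros and poles of the two factors on the right lie in different classes. Hence $F(u+1)/F(u)$ has as many zeros as poles in each class, and it is a product of factors $(u-\alpha+kp)/(u-\alpha)$ with $k\in\Z$. Each of these has the form $g(u+p)/g(u)$ with rational $g$. This is a contradiction.

Thus (\ref{rho}) has a rational solution. Then $F/\rho^{[p]}$ is rational and periodic, hence constant, and we rescale $\rho$ so that $F=\rho^{[p]}$.

\paragraph{The root has at most one pole.}
For any $a,b$ as above, write $f=\rho^{[a]}(u_1)\rho^{[b]}(u_2)\chi$. In terms of $\chi$, the map $S_i$ is the shift of $u_i$ by $p$. We have
\[
F(u)=\rho^{[a]}(u)\rho^{[b]}(u+a)=\rho^{[b]}(u)\rho^{[a]}(u+b).
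\]
Together with (\ref{f}) this shows that
\[
\chi_0=\chi-\frac1{w+a}+\frac1{w-b}
\]
has poles only on lines $u_1=\text{const}$ and $u_2=\text{const}$. So $\chi_0\in\C(u_1)\otimes\C(u_2)$.

By (\ref{key}), the rational function $(S_1-1)(S_2-1)\chi_0$ is invariant under $S_1S_2$. It therefore depends on $w$ alone, and it is a polynomial because it has no poles on lines $w=\text{const}$. The map $(S_1-1)(S_2-1)$ is surjective on $\C[w]$, and its kernel on $\C(u_1)\otimes\C(u_2)$ is $\C(u_1)+\C(u_2)$. Consequently
\[
\chi=k(w)+\chi_1(u_1)+\chi_2(u_2),
\]
where $k$ is rational and its poles are exactly $-a$ and $b$.

Let $\rho^{[a]}$ have a pole of order $e$ at $c$. The function $f$ is regular at a generic point of the line $u_1=c$, so $\chi$ vanishes there to order at least $e$. Thus $\chi_1$ is regular at $c$ and
\[
k(c-u_2)+\chi_1(c)+\chi_2(u_2)=0.
\]
If $e\ge2$, then $k'(c-u_2)+\chi_1'(c)=0$ as well, which is impossible. If $c'$ is a second pole, then $k(c-u_2)-k(c'-u_2)$ is constant. This is also impossible, since $k$ has a finite non-empty set of poles. So $\rho^{[a]}$ has at most one pole, and it is simple, for $1\le a<p$. The same holds for $\rho^{[p]}=F$.

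Suppose now that $\rho$ is not a polynomial, and let $c$ be its pole. The product $\rho(u)\rho(u+1)$ cannot have poles at both $c$ and $c-1$. Hence $\rho(c+\epsilon)=0$ for $\epsilon=1$ or $\epsilon=-1$. Since $F$ is finite at $c$ and at $c-p+1$, the function $\rho$ has a zero among $c+1,\dots,c+p-1$ and a zero among $c-1,\dots,c-p+1$. So $\rho(c-m\epsilon)=0$ for some $1\le m<p$. This is (\ref{root}), and (a)$\Rightarrow$(c) is proved. \qed

\section{Exceptional hierarchies}\label{secexc}

Fix $m\ge1$, $c$, $\epsilon$ and $\sigma\ne0$ in (\ref{root}). Put $(h,h')=(h_1,h_2)$ if $\epsilon=1$, and $(h,h')=(h_2,h_1)$ if $\epsilon=-1$. For $0\le k\le m$ define
\begin{equation}\label{rhok}
c_k=c+kh',\qquad \rho_k(u)=\sigma(u)\frac{(u-c_m)(u-c_k-h)}{u-c_k}.
\end{equation}
The function $\rho_m$ is a polynomial, and $\rho_0=\rho$ at $\beta=1$. From $h+h'+h_3=0$ we get
\begin{equation}\label{step}
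\rho_k(u)=\varphi_3(c_k-u)\,\rho_{k+1}(u),\qquad 0\le k<m.
\end{equation}
For $n>m$ put
\begin{equation}\label{B}
B_n=\sum_{0=k_0<k_1<\dots<k_\ell\le m}(-1)^\ell\,
G^{\rho_{k_0}}_{k_1-k_0}\,G^{\rho_{k_1}}_{k_2-k_1}\cdots G^{\rho_{k_\ell}}_{n-k_\ell},
\end{equation}
where the sum is over all $\ell\ge0$.

\begin{theorem}\label{exc}
The elements $B_n$ commute and belong to $\theta Y$. The elements $H_n$ defined by
\begin{equation}\label{H}
1+\sum_{n>m}B_ny^n=\exp\Big(\theta\sum_{n>m}\frac{H_n}{n}y^n\Big)
\end{equation}
belong to $Y$, commute, and deform $(T\rho(u))^n$.
\end{theorem}

The theorem holds over $R=\C[\beta]$, so the hierarchy can be specialized to any value of $\beta$. The proof has three parts.

\paragraph{Cancellation of poles.}
Fix $k<m$. Call an element regular if it has no pole on the hyperplanes $x_i=c_k$. Regular elements form a subalgebra, which contains $G_l^{\rho_j}$ for $j\ne k$.

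By (\ref{step}), $\rho_k(x)\eta_3(c_k-x)=\zeta(c_k-x)\rho_{k+1}(x)$. By Lemma \ref{prod}, the elements $G_l^{\rho_k}$ and $G_1^{\rho_k}G_{l-1}^{\rho_{k+1}}$ therefore have the same residue at $x_1=c_k$, namely
\[
\theta\,\big(\operatorname{res}_{c_k}\rho_k\big)\,G_{l-1}^{\rho_{k+1}}(x_2,\dots,x_l)\prod_{i\ge2}\zeta(c_k-x_i).
\]
Their poles are at most simple, so their difference is regular.

In (\ref{B}), the chains which do not contain $k$ give regular terms. Pair each chain which contains $k$ but not $k+1$ with the chain obtained by inserting $k+1$. The sum of the two terms is, up to sign, a product of regular factors and one difference $G_l^{\rho_k}-G_1^{\rho_k}G_{l-1}^{\rho_{k+1}}$. Thus $B_n$ is regular for every $k$, and it has poles only on the diagonals.

By (\ref{G}), $G_l\in\theta Y$ for $l\ge1$. So $(B_n/\theta)^q\in Y$ for $q=\prod_{k<m}(u-c_k)$, and Lemma \ref{poles} gives $B_n\in\theta Y$.

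\paragraph{Commutativity.}
We add $m$ auxiliary particles and then set the first $m$ integrals of the enlarged system to zero.

By Lemmas \ref{body} and \ref{prod}, the image of $G_n$ in $\D^3_{m+N}$ is the rational Macdonald operator
\[
\theta^n\sum_{|I|=n}T_I\prod_{j<i,\ i\in I,\ j\notin I}\varphi_3(u_j-u_i).
\]
Indeed, the other terms contain the factor $\eta_3(h_3)=0$. Apply the automorphism $T_i\mapsto T_i\rho_m(u_i)$, $i>m$, and separate the first $m$ variables. We obtain commuting operators
\begin{equation}\label{M}
M_n=\sum_{J\subset\{1,\dots,m\},\ |J|\le n}\theta^{|J|}\,T_J\,b_J\,G^{f_J}_{n-|J|},
\end{equation}
where
\[
b_J=\prod_{j<i,\ i\in J,\ j\notin J}\varphi_3(u_j-u_i),\qquad
f_J(x)=\rho_m(x)\prod_{j\le m,\ j\notin J}\varphi_3(u_j-x).
\]
Here $G^{f_J}_{n-|J|}$ is taken in the algebra $\D=\D^3_N$ of the last $N$ variables.

Evaluate the first $m$ variables at the points $u_j=c_{j-1}+\nu_jh_3$, $\nu\in\Z^m$. No denominator vanishes, because $h'$ and $h_3$ are linearly independent over $\mathbb Q$. So the $M_n$ act as commuting endomorphisms of the free right $\D$-module with basis $v_\nu$:
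\[
M_n(v_\nu Z)=\sum_J\theta^{|J|}\,b_J(\nu)\,v_{\nu+e_J}\,G^{f_J(\nu)}_{n-|J|}Z,\qquad e_J=\sum_{j\in J}e_j,\quad Z\in\D.
\]
If $\nu$ is a partition and $\nu+e_J$ is not, then $b_J(\nu)$ contains the factor $\varphi_3(-h')=0$. Hence the $v_\nu$ labelled by partitions span an invariant submodule $\V$.

Order partitions first by size and then lexicographically. For $k\le m$ we have $M_kv_\nu=\theta^kv_{\nu+(1^k)}+{}$lower terms, and adding $(1^k)$ preserves the order. It follows that the vectors
\[
M_1^{\alpha_1}\cdots M_m^{\alpha_m}v_\emptyset,\qquad \alpha_i\ge0,
\]
form a $\D$-basis of $\V$. Let $\pi:\V\to\D$ be the coefficient of $v_\emptyset$ in this basis. Its kernel is $M_1\V+\dots+M_m\V$, which is invariant under every $M_n$. Since $v-v_\emptyset\pi(v)\in\ker\pi$, we get $\pi(M_nv)=\pi(M_nv_\emptyset)\pi(v)$. Taking $v=M_lv_\emptyset$ shows that the operators $\pi(M_nv_\emptyset)$ commute.

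It remains to compute them. For $\nu=\emptyset$ only the sets $J=\{1,\dots,k\}$ contribute. For these $b_J=1$, and $f_J=\rho_k$ by (\ref{step}). With $C_k=\theta^k\pi(v_{(1^k)})$ we have
\[
\pi(M_nv_\emptyset)=\sum_{k=0}^{\min(m,n)}C_k\,G^{\rho_k}_{n-k}.
\]
The left side is zero for $1\le n\le m$. So $C_0=1$ and $C_k=-\sum_{j<k}C_jG^{\rho_j}_{k-j}$. Solving this recursion, we find that for $n>m$ the operator $\pi(M_nv_\emptyset)$ is the image of (\ref{B}). Since $N$ is arbitrary, Lemma \ref{body} gives $[B_n,B_l]=0$.

\paragraph{The limit $\beta=1$.}
The commuting elements $H_n$ are now well defined, and $H_n-nB_n/\theta\in\theta Y$. Also $G_l-\theta J_l/l\in\theta^2Y$. In $\D^1_N$ the twisted words in (\ref{B}) are regular at $\beta=1$. Hence $H_n$ and $J_n^{\rho_0}$ have the same image there at $\beta=1$.

At $\beta=1$ we have $E(f)\mapsto\sum_iT_if(u_i)$, and
\[
[T\,u\rho(u),(T\rho)^n]=n(T\rho)^{n+1}.
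\]
So this image is $\sum_i(T_i\rho(u_i))^n$. As $H_n\in Y$, it has polynomial coefficients. Lemma \ref{fock}(ii) completes the proof of Theorem \ref{exc}. \qed

\paragraph{End of the proof of Theorem \ref{main}.}
Assume (c), so that $A=(T\rho)^p$. The centralizer of $A$ is graded; for the Weyl algebra such centralizers were described in \cite{Dix}. If $(T\rho)^ng(u)$ commutes with $A$, then the rational function $g$ is periodic, hence constant. So the centralizer is spanned by those $(T\rho)^n$ for which $\rho^{[n]}$ is a polynomial.

If $\rho$ is a polynomial, the elements $J_n^\rho\in Y$ commute, and they deform $(T\rho)^n$ by the computation just made. Otherwise choose the least possible $m$ in (\ref{root}). For $n\le m$ the function $\rho^{[n]}$ has a pole, at $c-n+1$ if $\epsilon=1$ and at $c$ if $\epsilon=-1$. The remaining powers $n>m$ are deformed by Theorem \ref{exc}. \qed

\medskip
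{\bf Example 3.} For $m=1$, formula (\ref{B}) reads $B_n=G_n^{\rho_0}-G_1^{\rho_0}G_{n-1}^{\rho_1}$. Take $\sigma=1$, $c=0$, $\epsilon=1$, which is (\ref{bessel}) with $l=1$. Then $\rho_0=(u-1)(u+\beta)/u$ and $\rho_1=u-\theta$, and a direct computation gives
\[
H_2=J_2^{u-\theta}-\theta\big(J_1^{u-\theta}\big)^2-2\beta J_2 .
\]
In $N$ variables $\xi_i$, and in the gauge where $J_2^{u-\theta}$ is the rational Calogero operator \cite{MMMP1}, this is
\[
\sum_i\partial_i^2+(\beta-1)\Big(\sum_i\partial_i\Big)^2
-\sum_{i<j}\frac{2\beta(\beta-1)}{(\xi_i-\xi_j)^2}-\sum_i\frac{2\beta}{\xi_i^2}.
\]

\begin{remark}
The last operator is the deformed Calogero operator of Chalykh, Feigin and Veselov \cite{CFV} at zero total momentum, in coordinates relative to the distinguished particle. Its integrability is known, and it suggested the reduction used above. Commuting operators are also obtained from rank-one bimodules over Cherednik algebras in \cite{BC}. I have not found the series (\ref{B}) in the literature.
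\end{remark}

\section{Matrix elements of the flows}

We write $Q_{\lambda/\mu}(\mathbf t/\beta)$ for the skew Jack function at $p_n=t_n/\beta$, and $Q_{\lambda/\mu}(\theta/\beta)$ for its value when all $t_n=\theta$. The Cauchy identity \cite[VI.7, VI.10]{Mac} states that
\begin{equation}\label{cauchy}
e^{\sum_{n>0}t_np_n/n}P_\mu=\sum_\lambda Q_{\lambda/\mu}(\mathbf t/\beta)P_\lambda .
\end{equation}
For a polynomial root, Lemma \ref{fock} then gives the known formula (cf.\ \cite{CD,MMMPZ})
\begin{equation}\label{regular}
\langle\lambda|e^{\sum_{n>0}t_nJ_n^\rho/n}|\mu\rangle=\rho_{\lambda/\mu}\,Q_{\lambda/\mu}(\mathbf t/\beta).
\end{equation}
By Theorem \ref{main}, the only other deformable hierarchies are the exceptional ones.

\begin{theorem}\label{me}
The flows of the exceptional hierarchy are
\begin{equation}\label{flow}
e^{\sum_{n>m}t_nH_n/n}=\sum_\kappa \mathsf m_\kappa(\mathbf t/\theta)\,B_{\kappa_1}B_{\kappa_2}\cdots,
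\end{equation}
where $\kappa$ runs over partitions with all parts greater than $m$, and $\mathsf m_\kappa(\mathbf t/\theta)$ is the monomial symmetric function at $p_n=t_n/\theta$. For $\lambda\supset\mu$ with $|\lambda|-|\mu|=n$,
\begin{equation}\label{Bme}
\langle\lambda|B_n|\mu\rangle=\sum(-1)^\ell\prod_{i=0}^{\ell}
\big(\rho_{|\lambda/\lambda^i|}\big)_{\lambda^i/\lambda^{i+1}}\;Q_{\lambda^i/\lambda^{i+1}}(\theta/\beta).
\end{equation}
The sum is over all strictly decreasing chains $\lambda=\lambda^0\supset\lambda^1\supset\dots\supset\lambda^{\ell+1}=\mu$ with $|\lambda/\lambda^\ell|\le m$. The right side of (\ref{Bme}) is a polynomial in $c$, and for integer $c$ it is understood in this sense.
\end{theorem}

\begin{proof}
Multiply the series (\ref{H}) at $y=y_1,y_2,\dots$. This gives (\ref{flow}) for $t_n=\theta\sum_jy_j^n$, and hence for all $\mathbf t$.

If $c\notin\Z$, no $c_k$ is a content. By (\ref{G}), (\ref{cauchy}) and Lemma \ref{fock}, $\langle\lambda|G_l^f|\mu\rangle=f_{\lambda/\mu}Q_{\lambda/\mu}(\theta/\beta)$ for $|\lambda/\mu|=l$ and $f=\rho_k$. Substitution into (\ref{B}) gives (\ref{Bme}). The cancellation of poles and Lemma \ref{poles} are valid over $R[c]$ with $c$ an indeterminate. So the left side of (\ref{Bme}) is a polynomial in $c$.
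\end{proof}

At $\beta=1$ and $c\notin\Z$, the matrix elements of (\ref{flow}) become $\rho_{\lambda/\mu}s_{\lambda/\mu}(0,\dots,0,t_{m+1},t_{m+2},\dots)$, in agreement with \cite{O,OS}.

\begin{remark}
The colour splitting of \cite{O} explains what remains for the obstructed $F$. Fix the charges $n_\gamma$ of the fermions $\psi_{pi+\gamma}$, $0\le\gamma<p$. On the $\gamma$-th factor of $\Lambda^{\otimes p}$, the operator $\widehat{A^n}$ acts as $J_n^{F_\gamma}|_{\beta=1}$, where $F_\gamma(u)=F(p(u+n_\gamma-1)+\gamma+1)$. Each factor can be deformed with its own parameter $\beta_\gamma$, and (\ref{regular}) gives the matrix elements
\[
\prod_{\gamma=0}^{p-1}(F_\gamma)_{\lambda^{(\gamma)}/\mu^{(\gamma)}}\,Q_{\lambda^{(\gamma)}/\mu^{(\gamma)}}(\mathbf t/\beta_\gamma).
\]
For $\beta_\gamma=1$ this is the product formula of \cite{O}, up to the signs of the basis vectors. This deformation lies in a tensor product of $p$ Yangians. Theorem \ref{main} says when one Yangian is enough.
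\end{remark}

\section{Discussion}

A hierarchy whose quantum root is not rational cannot be deformed in $Y$. Among those with a rational root, only the polynomial roots and the series (\ref{root}) survive. This proves the expectation of \cite{MMMP1} that only integer rays deform, and it shows that the same expectation for cones has exceptions.

Two questions are left open. The obstruction concerns families regular at $\beta=1$, so it does not classify the commutative subalgebras at a fixed $\beta\ne1$. It also does not cover corrections which contain the lowering generators of the Yangian.

\appendix
\section{Proofs of the lemmas of Section 2}

\paragraph{Lemma \ref{body}.}
The word $E(f_n)\cdots E(f_1)$ is the sum, over all orderings of the variables, of
\begin{equation}\label{word}
\prod_kf_k(x_k)\prod_{k>l}\zeta(x_k-x_l).
\end{equation}
Evaluate it at the points $u_i+kh_s$, $0\le k<\alpha_i$. Since $\zeta(-h_s)=0$, only those orderings survive in which the points of each row $i$ appear with increasing $k$. For them the product of the $\zeta$'s is non-zero.

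These orderings are the paths which contribute to $T^\alpha$ in the product of the operators (\ref{rep}). A path contributes $\prod f_k(x_k)$ times a product of $\varphi_s$'s. Consider two consecutive steps in rows $j<i$, starting where $u_j-u_i=w$. If row $i$ moves first, this pair contributes $\varphi_s(w)$, and it contributes $\zeta(w)$ to (\ref{word}). In the other order these factors are $\varphi_s(w+h_s)=\varphi_s(-w)$ and $\zeta(-w)$. All other factors are unchanged. As $\eta_s$ is even, the ratio of the two products is the same for both orders.

Any two paths are connected by such exchanges, so the ratio depends only on $\alpha$. This proves the formula for the coefficient of $T^\alpha$, and hence that the homomorphism is well defined. For $T_I$, moving the rows in decreasing order gives (\ref{TI}). \qed

\paragraph{Lemma \ref{fock}.}
For $f=1$, (\ref{pieri}) is the Pieri rule for $p_1P_\mu$ \cite[VI.6, VI.10]{Mac}. It is (\ref{rep}) with $s=1$, evaluated at $u_i=\mu_i-\beta(i-1)$. No denominator vanishes for $\mu\in\Z^N$, and a step which leaves the set of partitions has the factor $\varphi_1(\beta)=0$. So all relations in $\D^1_N$ hold on $\Lambda$. These points are Zariski dense, and (\ref{TI}) gives faithfulness. The formula for $X^f$ is clear on words.

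The Jack function $P_\lambda(z_1,z_2,\dots)$ is an eigenfunction of
\[
W=\frac12\sum_iz_i^2\partial_i^2+\beta\sum_{i\ne j}\frac{z_iz_j}{z_i-z_j}\partial_i ,
\]
with eigenvalue equal to the sum of the contents of $\lambda$ \cite{St}. So $E(u)$ acts as
\[
[W,p_1]=\sum_iz_i^2\partial_i=\sum_nnp_{n+1}\frac{\partial}{\partial p_n},
\]
and $J_n$ acts as $p_n$.

For (ii), the coefficients in (\ref{pieri}) for steps between partitions are regular at $\beta=1$, where they become $f(\mu_i-i+1)$. Thus at $\beta=1$ the action on Schur functions in $N$ variables is the restriction of $E(f)\mapsto\sum_iT_if(u_i)$ to antisymmetric tensors. This gives the first statement. Conversely, the matrix elements between two-row partitions with large $\mu_1-\mu_2$ are the values of the coefficients of the two-body operator on a Zariski dense set, so they determine it. \qed

\paragraph{Lemma \ref{prod}.}
Differentiating (\ref{G}) and using $[E(u),J_n]=nJ_{n+1}$ gives
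\[
nG_n=[E(u),G_{n-1}]+\theta E(1)G_{n-1}.
\]
By induction it suffices to prove that
\begin{equation}\label{ident}
\sum_{i=1}^n\Big[(x_i-h_3)\prod_{j\ne i}\varphi_3(x_i-x_j)-x_i\prod_{j\ne i}\varphi_3(x_j-x_i)\Big]=n\theta .
\end{equation}
We have $\varphi_3(w)=1+h_1h_2/(w(w-h_3))$. The sum of the residues of $(y-h_3)\prod_j\varphi_3(y-x_j)$ at $y=x_i$ and $y=x_i+h_3$ is $-h_1h_2/h_3$ times the left side of (\ref{ident}). The coefficient of $1/y$ at infinity is $nh_1h_2$. This proves (\ref{ident}). \qed

\paragraph{Lemma \ref{poles}.}
By (\ref{word}), the degree $n$ part $Y_n$ of $Y$ consists of the symmetrizations of $g\prod_{k>l}\zeta(x_k-x_l)$ with $g\in R[x_1,\dots,x_n]$. So $Y_n$ is stable under multiplication by symmetric polynomials over $R$, and the shift $x_i\mapsto x_i+t$ of all variables maps it to $Y_n[t]$.

The denominator of $X$ is invariant under this shift, so $X(x+t)=\sum_kX_kt^k$ is a polynomial in $t$. Its product with $\prod_iq(x_i+t)$ lies in $Y_n[t]$. The latter factor is monic in $t$, and its coefficients are symmetric polynomials. Suppose some $X_k\notin Y_n$, and take the largest such $k$. The coefficient of $t^{k+n\deg q}$ in the product is $X_k$ modulo $Y_n$, which is a contradiction. Hence $X=X_0\in Y_n$. \qed

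\end{document}
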